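# Necessary and sufficient conditions for normal and stable limits of the number of blocks in a regenerative composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be the number of blocks of the regenerative composition generated by a driftless subordinator with infinite Lévy measure. With no further assumptions, we determine exactly when $K_n$ obeys the weak law of large numbers, when it is asymptotically normal, and when it has a stable limit of index $\alpha\in(1,2)$. The criteria cover every slowly varying Laplace exponent, and show that slow variation is not necessary. We also replace the three functional limit theorems of Barbour and Gnedin by one approximation, valid under the minimal condition for asymptotic normality.

## 1. Introduction

Let $S$ be a subordinator with no drift, no killing and **infinite** Lévy measure $\nu$. Write $\bar\nu(y)=\nu(y,\infty)$. The *gaps* are the nonempty intervals $(S_{t-},S_t)$. Let $K_n$ be the number of gaps hit by an independent sample of $n$ standard exponential variables. Let $\mathcal K_n(t)$ be the number of gaps created by time $t$ that are hit by an independent Poisson process of intensity $ne^{-y}dy$. Put

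$$\Phi(n)=\int\big(1-e^{-n(1-e^{-y})}\big)\nu(dy),\qquad \Psi_j(n)=\int_0^n\Phi(u)^j\,\frac{du}u,$$

$$\mu(b)=\int (y\wedge b)\,\nu(dy),\qquad G(b)=\int\min(1,y^2/b^2)\,\nu(dy).$$

For $0<\alpha\le2$, consider the condition

$$G\text{ is regularly varying at }\infty\text{ with index }-\alpha.\tag{D$_\alpha$}$$

This is the classical condition for $S_1$ to lie in the domain of attraction of an $\alpha$-stable law [2, 4]. For $\alpha<2$ it says that $\bar\nu$ is regularly varying at $\infty$ with index $-\alpha$. For $\alpha=2$ it says that $\int_0^by^2\nu(dy)$ is slowly varying.

### Previous results

- Gnedin, Pitman and Yor [8] proved asymptotic normality for gamma-like subordinators. When $\Phi$ is regularly varying with positive index, they found nonnegative, non-Gaussian limits [7].
- Barbour and Gnedin [1] proved normal limits and functional approximations for $\mathcal K_n$. They assumed finite variance, slow variation of $\Phi$, a second-order smoothness condition, and one of three growth regimes.
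- The most general result I know of is due to Gnedin and Iksanov [5]. They obtained $\alpha$-stable limits under (D$_\alpha$), $1<\alpha\le2$, provided that $\Phi(e^x)$ is either regularly varying in $x$, or in de Haan's class $\Gamma$ with auxiliary function tending to infinity. Each hypothesis implies slow variation of $\Phi$ and, as they point out, some slowly varying $\Phi$ satisfy neither. Iksanov and Jedidi [9] added a law of the iterated logarithm for a subclass.

These are all sufficient conditions. For *finite* nonlattice $\nu$ with a logarithmic moment condition, a necessary and sufficient criterion is given in [6]. I know of no earlier converse for infinite $\nu$.

### New results

The decisive condition is

$$\int_0^nG\Big(\frac{\Phi(n)}{\Phi(u)}\Big)\frac{du}u\longrightarrow\infty\qquad(n\to\infty).\tag{H}$$

When the mean is finite we may scale time so that $\mathbb ES_1=1$. This affects neither $K_n$ nor the conditions. Let $\zeta_2$ be standard normal. For $1<\alpha<2$, let $\zeta_\alpha$ be the centred spectrally positive stable variable with Lévy tail $(1-\alpha/2)z^{-\alpha}$.

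**Theorem 1.** *Let $1<\alpha\le2$. There are constants $w_n>0$ and $d_n$ such that $(K_n-d_n)/w_n$ converges to a nondegenerate $\alpha$-stable law if and only if* (D$_\alpha$) *and* (H) *hold. In that case, with $\mathbb ES_1=1$,*

$$\frac{K_n-\Psi_1(n)}{a_n}\xrightarrow{d}-\zeta_\alpha,\qquad\text{where}\quad\int_0^nG\Big(\frac{a_n}{\Phi(u)}\Big)\frac{du}u=1 .$$

Two special cases are worth recording.

1. If $\Phi$ is slowly varying, the part of the integral in (H) over $[ne^{-B},n]$ tends to $BG(1)$ for every $B$. So (H) holds, and (D$_\alpha$) alone is necessary and sufficient.
2. If $\sigma^2=\operatorname{Var}S_1<\infty$, then $b^2G(b)\uparrow\sigma^2$. So **$K_n$ is asymptotically normal if and only if $\Phi(n)^2=o(\Psi_2(n))$**, and then $a_n^2\sim\sigma^2\Psi_2(n)$.

**Theorem 2.** *Assume* (D$_\alpha$) *with $1<\alpha\le2$,* (H), *and $\mathbb ES_1=1$. Put $Z_t=S_t-t$, $f(s)=\Phi(ne^{-s})$ and $F(s)=\int_0^sf$ for $s\in\mathbb R$. Then*

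$$\sup_{t\ge0}\Big|\mathcal K_n(t)-F(t+Z_t)+\int_0^tf\,dZ\Big|=o_P(a_n).\tag{1}$$

*If $\sigma^2<\infty$, then for each $n$ one can couple $\mathcal K_n$ with a standard Brownian motion $W$ so that* (1) *holds with $\sigma W$ in place of $Z$.*

**Theorem 3.**

(a) *$K_n/\mathbb EK_n\to1$ in probability if and only if $\mu$ is slowly varying at $\infty$ and $\Phi(n)=o(\mathbb EK_n)$. For finite mean, this is equivalent to $\Phi=o(\Psi_1)$.*

(b) *Suppose $(K_n-d_n)/w_n\xrightarrow{d}Y$, with $w_n>0$ and $Y$ nondegenerate. The following are equivalent:*

- (i) *$Y$ is not bounded below;*
- (ii) *$K_n/\mathbb EK_n\to1$ in probability;*
- (iii) *$Y$ is stable with some index $\alpha\in[1,2]$.*

*When they hold, so does* (D$_\alpha$) *for this index.*

Theorems 1 and 3 hold equally for $\mathcal K_n(\infty)$. Section 7 gives a central limit theorem without slow variation, and a finite-variance example that obeys the law of large numbers but has no nondegenerate limit law. For $\alpha=1$ we prove only necessity, and we do not classify limits that are bounded below.

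We use the compensator of [1] and its passage-time representation from [5]. Sufficiency comes from integrating a remainder of Bahadur–Kiefer type (compare [3]). For necessity we examine $K_n$ at the record points of suitable ratios, a device related to Pólya peaks [2].

## 2. Preliminaries

Throughout, $C$ denotes constants that do not depend on $n$. Use the variable $x=\log n$ and write

$$\varphi(x)=\Phi(e^x),\quad\psi(x)=\int_{-\infty}^x\varphi,\quad f(s)=\varphi(x-s),\quad \rho=-df\ \text{ on }(0,\infty).$$

The function $\varphi$ is continuous, increasing and unbounded. Since $\Phi$ is concave with $\Phi(0)=0$ and $0<\Phi'(0)<\infty$, we have $\varphi(x+y)\le e^y\varphi(x)$ for $y\ge0$, and $\psi(x)/\varphi(x)\to1$ as $x\to-\infty$.

Let $T(s)=\inf\{t:S_t>s\}$ and $U(s)=\mathbb ET(s)$. Then $U$ is subadditive and $U(0+)=0$. Capping the jumps of $S$ at $s$ leaves $T(s)$ unchanged, so Wald's identity gives Erickson's bounds

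$$s/\mu(s)\le U(s)\le2s/\mu(s).\tag{2}$$

Put $N_x(t)=\mathcal K_{e^x}(t)$, $N_x=N_x(\infty)$ and $m(x)=\mathbb EN_x$. Couple the Poisson samples so that $N_x$ is nondecreasing in $x$. By [1, Proposition 2.1], the compensator of $N_x(\cdot)$ is $A_x(t)=\int_0^tf(S_u)\,du$. Hence, for stopping times $\tau\le\infty$,

$$\mathbb E\big(N_x(\tau)-A_x(\tau)\big)^2=\mathbb EA_x(\tau).\tag{3}$$

Write $A_x=A_x(\infty)$. By Fubini's theorem,

$$A_x(T(y))=\int T(s\wedge y)\rho(ds),\qquad A_x=\int T\,d\rho,\qquad m(x)=\int U\,d\rho=\int f\,dU.\tag{4}$$

Subadditivity of $U$ and the bound $f(s+1)\ge f(s)/e$ now give

$$0\le m(x)-m(x-y)\le\varphi(x)U(y),\qquad e^{-1}U(1)\varphi(x)\le m(x)\le eU(1)\psi(x).\tag{5}$$

In particular $m(x)\to\infty$. If $\mathbb ES_1=1$, then (2) also gives $m\ge\psi$.

The Markov property gives

$$\mathbb EA_x^2=2\,\mathbb E\int_0^\infty f(S_t)m(x-S_t)\,dt\le2m(x)^2,\tag{6}$$

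and likewise $\mathbb ET(s)^2\le2U(s)^2$. For a finite stopping time $\tau$ of $S$, we have the regeneration identity

$$N_x\overset d=N_x(\tau)+N'_{x-S_\tau},\tag{7}$$

where $N'$ is an independent copy of $(N_z)_{z\in\mathbb R}$.

Finally we compare the two sampling schemes. The sequence $k_j=\mathbb EK_j$ is nondecreasing and concave with $k_0=0$, so $|k_j-k_n|\le|j-n|k_n/n$. Realising $N_x$ as $K$ evaluated at a Poisson index, we get

$$\mathbb E|N_x-K_n|\le3k_n/\sqrt n,\qquad n=\lfloor e^x\rfloor\ge1.\tag{8}$$

Thus $k_n\sim m(x)$. By (3), (6) and (8), the variables $K_n/k_n$ are uniformly integrable. Moreover, $K_n/k_n\to1$ in probability if and only if $A_x/m(x)\to1$ in $L^1$.

If $\varphi=o(m)$, then (5) gives $m(x-1)\sim m(x)$. With (8), this shows that

$$\varphi=o(m)\quad\Longrightarrow\quad m(x)=e^{o(x)}\ \text{ and }\ \mathbb P(N_x\ne K_{\lfloor e^x\rfloor})\to0.\tag{9}$$

## 3. Sufficiency and the functional theorem

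In this section assume (D$_\alpha$) with $1<\alpha\le2$, and $\mathbb ES_1=1$. Since $\max(2-\alpha,\alpha^{-2})<1/\alpha$, we can fix $1<p<\alpha<p'$ with

$$\gamma:=\max(2-p,\,p^{-2})<1/p'.$$

As $\bar\nu\le G$, we have $\int y^p\nu(dy)<\infty$. Potter's bounds [2, Theorem 1.5.6] give

$$C^{-1}\lambda^{-p'}\le G(\lambda b)/G(b)\le C\lambda^{-p}\qquad(\lambda,b\ge1).\tag{10}$$

The function $G$ decreases continuously and strictly from $\infty$ to $0$, and $G(b)\le1/b$. So $\int_0^\infty G(a/f(s))\,ds=1$ has a unique solution $a=a_{e^x}$.

By (10), **condition (H) is equivalent to $a/\varphi(x)\to\infty$**. Since $G(b)\le1/b$, it implies $\varphi=o(\psi)$, and so (9) applies.

We do not yet assume (H). Put $\hat a=\max(a,\varphi(x))$.

**Lemma 4.** $\ \mathbb E|T(s)-s+Z_s|\le C(1+s)^\gamma$ *for all $s\ge0$.*

*Proof.* Write $T=T(s)$ and $O=S_T-s$, so that $T-s=O-Z_T$. We have $\int(y-v)^+\nu(dy)\le C(1+v)^{1-p}$ for $v\ge0$, and $dU$ gives mass at most $U(1)$ to each unit interval. The compensation formula therefore yields

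$$\mathbb EO=\int_{[0,s]}U(du)\int\big(y-(s-u)\big)^+\nu(dy)\le C(1+s)^{2-p}.$$

For bounded predictable $H$, the Burkholder–Davis–Gundy inequality and $p<2$ give

$$\mathbb E\Big|\int H\,dZ\Big|^p\le C\,\mathbb E\sum_t|H_t\Delta S_t|^p\le C\,\mathbb E\int|H_t|^pdt.$$

Take $H_t=1_{t\le T}$. Since $U(s)\le C(1+s)$ and $2-p\le1/p$, we get $\mathbb E|T-s|\le C(1+s)^{1/p}$.

Now take $H_t=1_{t\le s}-1_{t\le T}$, which gives $\mathbb E|Z_s-Z_T|\le C(1+s)^{1/p^2}$. Finally, $T-s+Z_s=O+Z_s-Z_T$. ∎

**Proposition 5.** *As $x\to\infty$, $\mathbb E|N_x-\psi(x)|=O(\hat a)$. If* (H) *holds, then so does* (1).

*Proof.* By Fubini's theorem, $\int s\,\rho(ds)=\psi(x)$ and $\int Z_s\,\rho(ds)=\int_0^\infty f\,dZ$. So (4) and Lemma 4 give

$$\mathbb E\Big|A_x-\psi(x)+\int_0^\infty f\,dZ\Big|\le C\Lambda(x),\qquad\Lambda(x):=f(0)+\gamma\int_0^\infty f(s)(1+s)^{\gamma-1}ds.\tag{11}$$

Monotonicity of $f$ and (10) give

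$$1\ge\int_0^sG(\hat a/f(u))\,du\ge sG(\hat a/f(s))\ge C^{-1}s\,(f(s)/\hat a)^{p'}.$$

Thus $f(s)\le C\hat as^{-1/p'}$, and for every $B\ge1$,

$$\Lambda(x)\le(1+B)^\gamma\varphi(x)+C\hat aB^{\gamma-1/p'}.$$

Hence $\Lambda=O(\hat a)$ in general, and $\Lambda=o(a)$ under (H).

Next, $G(b)\ge G(1)b^{-2}$ for $b\ge1$, so $\hat a^2\ge G(1)\Psi_2(e^x)$. Since $\varphi\to\infty$, we have $\Psi_1=o(\Psi_2)$, and (5) gives $m=o(\hat a^2)$. By (3) and Doob's inequality,

$$\mathbb E\sup_t|N_x(t)-A_x(t)|=o(\hat a).\tag{12}$$

To bound $\hat a^{-1}\int f\,dZ$, split each of its jumps $z$ as $(z\wedge1)+(z-1)^+$. The compensated sum of the first parts has variance $\int G(\hat a/f)\le1$. The sum of the second parts has mean at most $C\int G(\hat a/f)\le C$, because (10) gives $b^{-1}\int_b^\infty\bar\nu\le CG(b)$ for $b\ge1$. So $\mathbb E|\int f\,dZ|\le C\hat a$. With (11) and (12), this proves the first assertion.

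For the second, condition the variable in (11) on the past at time $t$. This produces the martingale

$$A_x(t)+m(x-S_t)-\psi(x)+\int_0^tf\,dZ.$$

By Doob's weak $L^1$ inequality, its maximal absolute value is $O_P(\Lambda(x))$. Since $\Lambda$ is nondecreasing, (11) also gives $|m(z)-\psi(z)|\le C\Lambda(x)$ for all $z\le x$. Finally, $\psi(x)-\psi(x-S_t)=F(t+Z_t)$. Together with (12), this proves (1). ∎

**Proof of sufficiency in Theorem 1.** Let $\kappa$ and $\kappa_\alpha$ be the log-characteristic functions of $Z_1$ and $\zeta_\alpha$. Under (D$_\alpha$), Karamata's theorem gives $\bar\nu(b)/G(b)\to1-\alpha/2$. The classical stable limit theorem then gives $Z_{1/G(b)}/b\xrightarrow{d}\zeta_\alpha$, that is,

$$\kappa(u/b)/G(b)\to\kappa_\alpha(u)\qquad(b\to\infty).$$

Under (H), $a/f(s)\to\infty$ uniformly in $s\ge0$. So the log-characteristic function of $a^{-1}\int_0^\infty f\,dZ$ is

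$$\int_0^\infty\kappa\big(uf(s)/a\big)ds=\big(\kappa_\alpha(u)+o(1)\big)\int_0^\infty G\big(a/f(s)\big)ds\to\kappa_\alpha(u).$$

Now apply (11), (12) and (9). ∎

**Proof of the Brownian assertion in Theorem 2.** Fix $\delta>0$. By the central limit theorem and equality of second moments, there are $B>0$ and a coupling of $Z$ and $W$ on $[0,B]$ with $\mathbb E(Z_B-\sigma W_B)^2\le\delta^2B$. Concatenate independent copies of this coupling. Put

$$D=Z-\sigma W,\qquad D_j^*=\sup_{t\le B}|D_{jB+t}-D_{jB}|.$$

The $D_j^*$ are i.i.d. and square integrable.

Let $v$ be either $f$ or $f(\cdot/2)$. Write $\|v\|$ for its $L^2(0,\infty)$ norm and $v_j=v(jB)$. Then $\|v\|\asymp a$, $v_0=o(\|v\|)$ and $B\sum v_j^2\sim\|v\|^2$. Integration by parts within each block gives

$$\sup_t\Big|\int_0^tv\,dD\Big|\le\sup_k\Big|\sum_{j<k}v_j(D_{(j+1)B}-D_{jB})\Big|+\sup_jv_jD_j^*+2\sum_j(v_j-v_{j+1})D_j^*.$$

The first term has mean at most $(2\delta+o(1))\|v\|$, by Doob's inequality. For every $\lambda$, the second term has mean square at most

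$$\lambda^2v_0^2+\mathbb E[(D_0^*)^2;D_0^*>\lambda]\sum_jv_j^2,$$

so its mean is $o(\|v\|)$. The third term has mean $O(v_0)$. Therefore

$$\limsup_{x\to\infty}\ \|v\|^{-1}\,\mathbb E\sup_t\Big|\int_0^tv\,dD\Big|\le2\delta.\tag{13}$$

With $v=f$, this controls the change in the integral in (1).

It remains to control the change in $F$. Since $v$ is positive and decreasing, integration by parts gives $v(t)|D_t|\le2\sup_s|\int_0^sv\,dD|$. After an a.s. finite time $t_0$ that does not depend on $x$, both $t+Z_t$ and $t+\sigma W_t$ exceed $t/2$. So for $t\ge t_0$,

$$|F(t+Z_t)-F(t+\sigma W_t)|\le f(t/2)|D_t|,$$

and (13) applies with $v=f(\cdot/2)$. On $[0,t_0]$ the difference is $O_P(f(0))=o_P(a)$, because $f(s)\le e^{|s|}f(0)$. Letting $\delta\to0$ sufficiently slowly with $x$ completes the proof. ∎

## 4. The law of large numbers

We prove Theorem 3(a). Note that $(\log\mu)'=\bar\nu/\mu$ a.e., and $\frac y2\bar\nu(y)\le\mu(y)-\mu(y/2)$. So $\mu$ is slowly varying if and only if $y\bar\nu(y)=o(\mu(y))$. In that case,

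$$bG(b)=\frac2b\int_0^by\bar\nu(y)\,dy=o(\mu(b)).\tag{14}$$

**Sufficiency.** Cap the jumps of $S$ at $s$. At time $ts/\mu(s)$ the capped process has mean $ts$ and, by (14), variance $o(s^2)$. Hence $T(s)\mu(s)/s\to1$ in probability. The convergence also holds in $L^1$, by (2) and $\mathbb ET(s)^2\le2U(s)^2$.

So for every $\delta>0$ we have $\mathbb E|T(s)-U(s)|\le\delta U(s)+C_\delta$ for all $s$. By (4),

$$\mathbb E|A_x-m(x)|\le\delta m(x)+C_\delta\varphi(x),$$

and $\varphi=o(m)$ gives the law of large numbers.

**Necessity.** Suppose $A_x/m(x)\to1$ in $L^1$. We claim that along any sequence $x\to\infty$, with $y=y_x>0$,

$$\liminf\ \bar\nu(y)\,m(x)/\varphi(x)>0\quad\Longrightarrow\quad m(x-y)\sim m(x).\tag{15}$$

Indeed, let $E$ be the event that a jump larger than $y$ occurs by time $\delta m(x)/\varphi(x)$. Its probability is bounded away from zero, so $\mathbb E[A_x\mid E]\sim m(x)$. The strong Markov property at the first such jump gives $\mathbb E[A_x\mid E]\le\delta m(x)+m(x-y)$. Letting $\delta\to0$ proves (15).

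Apply (15) and (5) with a fixed $y$ such that $\bar\nu(y)>0$. By iteration and monotonicity, $m(x-y)\sim m(x)$ for every fixed $y$. Consequently

$$\varphi(x)\,\mathbb E\int_0^1e^{-S_t}dt\le\mathbb EA_x(1)=m(x)-\mathbb Em(x-S_1)=o(m(x)).$$

So $\varphi=o(m)$, and $\psi/\varphi\to\infty$ by (5).

For large $L$, let $x$ be the smallest solution of $\psi(x)=L\varphi(x)$. Then $x\to\infty$ with $L$, and $(\log\psi)'\ge1/L$ on $(-\infty,x]$. Hence

$$\int_0^\infty f=Lf(0),\qquad\int_s^\infty f\le Lf(0)e^{-s/L}.$$

It follows that $(1-e^{-1})Lf(0)\le\int_0^Lf\le\frac L2\big(f(0)+f(L/2)\big)$, so $f(L/2)\ge f(0)/4$. By (4) and subadditivity,

$$m(x)\ge\tfrac18f(0)U(L),\qquad m(x-4L)\le U(L)\sum_{j\ge4}f(jL)\le e^{-3}f(0)U(L)\le\tfrac12m(x).$$

Now (15) forces $\bar\nu(4L)U(L)\to0$. By (2), $L\bar\nu(4L)/\mu(4L)\to0$, so $\mu$ is slowly varying.

For finite mean, $\mu$ is automatically slowly varying and $m\asymp\psi$. This gives the last assertion of Theorem 3(a). ∎

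## 5. A local decomposition

In this section assume only that $\mu$ is slowly varying. The mean may be infinite. For large $b$ put

$$c=\frac1{G(b)},\qquad \ell=c\mu(b),\qquad\varepsilon=\frac b\ell,\qquad V_t=\frac{S_{ct}-\ell t}b.$$

By (14), $\varepsilon\to0$. Write $V=M+J$, where

$$J_t=b^{-1}\sum_{u\le ct}(\Delta S_u-b)^+.$$

Then $M$ is a centred Lévy process with $\operatorname{Var}M_t=t$. The process $J$ is nondecreasing and compound Poisson, with jump rate $c\bar\nu(b)\le1$. Also,

$$\log\mathbb Ee^{iuV_1}=\int_{[0,\infty)}\frac{e^{iuz}-1-iu(z\wedge1)}{(z\wedge1)^2}\,\pi_b(dz),\qquad\pi_b(dz)=c(z\wedge1)^2\nu(b\,dz).\tag{16}$$

Here $\pi_b$ is a probability measure. The integrand, given the value $-u^2/2$ at $z=0$, is bounded and continuous. So if $\pi_b$ converges weakly to a probability measure $\pi$, then $V_1$ converges in law to $\xi_1$, where $\xi$ is the nondegenerate Lévy process defined by (16) with $\pi$ in place of $\pi_b$.

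**Lemma 6.** *Let $b\to\infty$ and $x\to\infty$ along a sequence. Put*

$$g_b(t)=\varphi(x-\ell t)/\varphi(x),\qquad\beta=\varphi(x)\,b/\mu(b).$$

*Let $h\in(0,1]$, possibly varying along the sequence, satisfy $g_b(h)\ge1/2$. Then there are constants $d$ and variables $X$, independent of $N'$, such that*

$$\frac{N_x-d}\beta\overset d=-X+\frac{N'_{x-h\ell}}\beta+o_P(1),\qquad X=\int_0^hg_b\,dV+(1+J_h)\,o_P(1).\tag{17}$$

*Moreover:*

(a) *If $h\to0$, then $X\to0$ in probability.*

(b) *If $h$ is fixed and $N_x/\beta$ is tight after centring, then $(\pi_b)$ is tight. Along any subsequence with $\pi_b\to\pi$ and $g_b\to g$ pointwise, $X\xrightarrow d\int_0^hg\,d\xi$, and this limit is nondegenerate.*

*Proof.* **Passage times.** We have $\mu(\ell)\le\mu(b)+\ell\bar\nu(b)\le2\mu(b)$. So for every $\delta>0$,

$$c\bar\nu(\delta\ell)\le2\ell\bar\nu(\delta\ell)/\mu(\ell)\to0.$$

Since $J$ has jump rate at most $1$, it follows that $\varepsilon J_2\to0$ in probability. Hence $S_{ct}/\ell=t+\varepsilon V_t\to t$ uniformly on $[0,2]$ in probability. Therefore $\tau(u):=T(\ell u)/c$ satisfies $\sup_{u\le1}|\tau(u)-u|\to0$ in probability. By definition of the passage time,

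$$V_{\tau(u)-}\le\frac{u-\tau(u)}\varepsilon\le V_{\tau(u)}.$$

By Kolmogorov's inequality, the oscillation of $V$ on a deterministic interval of length $2\delta$ exceeds $\eta$ with probability at most $2\delta+8\delta/\eta^2$. So for $R(u):=(u-\tau(u))/\varepsilon-V_u$ and every $\eta>0$,

$$\sup_{0<u\le1}\mathbb P\big(|R(u)|+\Delta V_{\tau(u)}>\eta\big)\to0.\tag{18}$$

With probability tending to one, $\tau(h)\le2$ and $J_{\tau(h)}=J_h$. On that event,

$$\sup_{u\le h}|R(u)|\le2\sup_{t\le2}|M_t|+2J_h.$$

**The initial piece.** Let $\omega$ be the probability measure on $(0,h]$ with $\omega[u,h]=g_b(u)$. By (18) and the last bound,

$$\int|R|\,d\omega\le\Big(1+\sup_{u\le h}|R(u)|\Big)\int(|R|\wedge1)\,d\omega=(1+J_h)\,o_P(1).$$

Put $T=T(h\ell)$ and $d=c\varphi(x)\int u\,\omega(du)$. Since $c\varphi(x)\varepsilon=\beta$, formula (4) gives

$$A_x(T)=c\varphi(x)\int\tau\,d\omega=d-\beta X,\qquad X:=\int(V+R)\,d\omega.$$

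As $\int V\,d\omega=\int_0^hg_b\,dV$, this $X$ has the form stated in (17).

By (3) and (2), $\mathbb E(N_x(T)-A_x(T))^2\le\varphi(x)U(\ell)\le2c\varphi(x)$ for large $b$. The Cauchy–Schwarz inequality gives $\mu(b)\le\mu(1)+(\bar\nu(1)b^2G(b))^{1/2}$, and $b^2G(b)\ge G(1)$. Hence

$$\frac{c\varphi(x)}{\beta^2}=\frac{\mu(b)^2}{b^2G(b)\varphi(x)}\to0,$$

and $N_x(T)=A_x(T)+o_P(\beta)$.

**The overshoot.** By (18), $S_T-h\ell=o_P(b)$. For $z\le x$ and fixed $\delta>0$, (5) and (2) give

$$\mathbb E(N'_z-N'_{z-\delta b})\le2\varphi(x)\,\delta b/\mu(\delta b)\sim2\delta\beta.$$

Since $N'$ is monotone, $N'_{x-S_T}=N'_{x-h\ell}+o_P(\beta)$. Now (7) yields (17).

**The two consequences.** Part (a) holds because $\mathbb P(J_h>0)\le h$ and $\operatorname{Var}\int_0^hg_b\,dM\le h$.

For (b), recall that if a sum of two independent variables is tight after centring, so is each summand. Thus $X$ is tight after centring. On the event $\{J_h=0\}$, which has probability at least $1/e$, we have $X=O_P(1)$. So the centring constants are bounded and $X$ itself is tight. Since

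$$X\ge\tfrac12J_h-O_P(1)-(1+J_h)\,o_P(1),$$

$J_h$ is tight too. For $z>1$ we have $\mathbb P(J_h>z-1)\ge1-e^{-h\pi_b(z,\infty)}$, so $(\pi_b)$ is tight.

Now $X=\int_0^hg_b\,dV+o_P(1)$, and the convergence in law follows from the locally uniform convergence of (16). The limit is nondegenerate because $1/2\le g\le1$ on $[0,h]$ and $|\mathbb Ee^{iu\xi_1}|<1$ for small $u\ne0$. ∎

## 6. The converse statements

### Proof of Theorem 3(b)

Stable laws of index at least $1$ have support $\mathbb R$, so (iii) implies (i).

Assume (i). By uniform integrability, every subsequential limit of $K_n/k_n$ is nonnegative with mean one. A nondegenerate limit would be an increasing affine image of $Y$ in law, by the convergence of types theorem. That is impossible, so (ii) holds.

Now assume (ii). By Theorem 3(a), $\mu$ is slowly varying and (9) applies. Also $\mathbb P(K_{n+1}\ne K_n)\le k_n/n\to0$, so $w_{n+1}\sim w_n$ by convergence of types. Interpolating, we obtain a continuous function $w>0$ on $[0,\infty)$ and a function $d$ such that

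$$\big(N_x-d(x)\big)/w(x)\xrightarrow dY.\tag{19}$$

Put $r=w/\varphi$, and let $\chi$ be the characteristic function of $Y$. For $0\le\theta<1$,

$$\text{the identity }\ |\chi(u)|\equiv|\chi(\theta u)|\ \text{ is impossible,}\tag{20}$$

since iterating it gives $|\chi|\equiv1$.

**Step 1: $r$ is unbounded.** By (5) and (9), $\varphi(x)=e^{o(x)}$. So for each $\ell$ there are arbitrarily large $x$ with $\varphi(x-\ell)\ge\varphi(x)/2$. Let $b\to\infty$, choose such $x\to\infty$, and apply Lemma 6 with $h=1$.

If $r$ were bounded, then $w(x)/\beta=r(x)\mu(b)/b\to0$. So $N_x/\beta$, after centring, would tend to zero in probability. But by Lemma 6(b) and Helly's theorem, the independent summand $X$ in (17) has a nondegenerate subsequential limit. This is a contradiction.

**Step 2: decomposition at record points.** For large $b$, let $x=x_b$ be the first point with $r(x)=b/\mu(b)$. Then $x\to\infty$, $\beta=w(x)$, and

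$$w(z)/w(x)\le\varphi(z)/\varphi(x)\qquad(0\le z\le x).\tag{21}$$

Note that $x-h\ell\to\infty$ whenever $g_b(h)\ge1/2$, since $\varphi(x)\to\infty$.

Take any sequence $b\to\infty$. By Helly's theorem, pass to a subsequence with $g_b\to g$ pointwise on $[0,1]$.

We claim that $g(0+)=1$. Otherwise there are $\theta\in(1/2,1)$ and $h_b\to0$ with $g_b(h_b)=\theta$. By (21), along a subsequence $w(x-h_b\ell)/w(x)\to\theta'\le\theta$. Then (17), Lemma 6(a) and (19) give $|\chi(u)|\equiv|\chi(\theta'u)|$, contrary to (20).

So Lemma 6(b) applies for all small fixed $h$. Pass to a further subsequence along which $\pi_b\to\pi$ and, for all small rational $h$,

$$w(x-h\ell)/w(x)\to\theta_h\in[0,1].$$

Then (17) and (19) give

$$Y\overset d=\text{const}-\int_0^hg\,d\xi+\theta_hY',\tag{22}$$

where $Y'$ is a copy of $Y$ independent of $\xi$.

**Step 3: $Y$ determines $\pi$.** The integral in (22) is nondegenerate, so $\theta_h<1$. It is also infinitely divisible, so $\chi(u)=0$ would imply $\chi(\theta_h^ju)=0$ for all $j$. Hence $\chi$ has no zeros.

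Put $Q=-\log|\chi|$ and $q(u)=-\log|\mathbb Ee^{iu\xi_1}|$. As $h\to0$, (22) and $g(0+)=1$ give, locally uniformly in $u$,

$$Q(u)-Q(\theta_hu)=\int_0^hq(ug(t))\,dt=hq(u)+o(h).$$

By (20), $\theta_h\to1$. Integrating against $du/u$ over $[u_1,u_2]\subset(0,\infty)$ yields

$$\log(1/\theta_h)\,\big(Q(u_2)-Q(u_1)+o(1)\big)=h\Big(\int_{u_1}^{u_2}q(u)\frac{du}u+o(1)\Big).$$

Let $\lambda\in[0,\infty]$ be a limit point of $h/\log(1/\theta_h)$. It is finite because $q\not\equiv0$, and positive because $Q$ is not constant. Therefore

$$uQ'(u)=\lambda q(u)=\int_{[0,\infty)}\frac{1-\cos uz}{(z\wedge1)^2}\,\lambda\pi(dz)\qquad(u>0).$$

By uniqueness of the Lévy–Khintchine representation, $Y$ determines the measure $\lambda\pi$. Since $\pi$ has mass one, $Y$ determines $\pi$. The initial sequence was arbitrary, so $\pi_b\to\pi$ as $b\to\infty$ **through all real values**.

**Step 4: stability.** For each $s>0$,

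$$\frac{G(sb)}{G(b)}=\int\frac{\min(1,z^2/s^2)}{(z\wedge1)^2}\,\pi_b(dz).$$

The integrand extends to a positive, bounded, continuous function on $[0,\infty)$. So the ratio has a positive finite limit, and $G$ is regularly varying with some index $-\alpha$ [2, Theorem 1.4.1]. Since $b^2G(b)$ is nondecreasing and $G(b)\le\mu(b)/b$, we have $1\le\alpha\le2$.

Thus (D$_\alpha$) holds. So $\xi_1$, a nondegenerate limit of $(S_c-\ell)/b$, is $\alpha$-stable. The integral in (22) then has the same type as $\xi_1$. Iterating (22), with $\theta_h<1$, exhibits $Y$ as a limit of laws of the type of $-\xi_1$. Hence $Y$ is $\alpha$-stable, which proves (iii). ∎

### Proof of necessity in Theorem 1

Suppose the limit $Y$ is $\alpha$-stable with $1<\alpha\le2$. Theorem 3(b) gives (D$_\alpha$), and (19) holds. Normalise so that $\mathbb ES_1=1$.

Proposition 5 and the nondegeneracy of $Y$ give $w=O(\hat a)$. If $w/\varphi\to\infty$, it follows that $a/\varphi\to\infty$, which is (H). So it suffices to prove that $w/\varphi\to\infty$.

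Suppose instead that $w(x_k)=O(\varphi(x_k))$ for some sequence $x_k\to\infty$. Put

$$Y_k(y)=\frac{N_{x_k-y}-d(x_k)}{\varphi(x_k)},\qquad y\ge0.$$

The variables $Y_k(0)$ are tight. By (5), $\mathbb E|Y_k(y)-Y_k(y')|\le U(|y-y'|)$, and $U(0+)=0$. So along a subsequence, $Y_k(y)$ converges in law for every $y\ge0$. By (19) and convergence of types, the limit is the law of $\eta(y)+s(y)Y$ for some constants $\eta(y)\in\mathbb R$ and $s(y)\ge0$.

These laws decrease stochastically in $y$, and the quantiles of $Y$ range over all of $\mathbb R$. Comparing quantiles in both tails shows that $s(y)\equiv s$ is constant and $\eta$ is nonincreasing.

Pass to a further subsequence along which $\varphi(x_k-y)/\varphi(x_k)\to g(y)$ for every $y$. Then $e^{-y}\le g(y)\le1$. By (3), for fixed $t$,

$$N_{x_k}(t)/\varphi(x_k)\to\int_0^tg(S_u)\,du\quad\text{in probability}.$$

Taking limits in (7) with $\tau=t$ gives

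$$\eta(0)+sY\overset d=\int_0^tg(S_u)\,du+\eta(S_t)+sY',$$

with $Y'$ a copy of $Y$ independent of $S$. Since $\chi$ has no zeros, we may cancel it. Thus, for each $t>0$,

$$\eta(S_t)=\eta(0)-\int_0^tg(S_u)\,du\quad\text{a.s.}\tag{23}$$

Fix $y>0$ with $\bar\nu(y)>0$. For every $t>0$ we have $\mathbb P(S_t>y)>0$, so (23) gives $\eta(y)\ge\eta(0)-t$. Hence $\eta(y)\ge\eta(0)$.

For small $t$ we also have $\mathbb P(S_t\le y)>0$. Since $g>0$, (23) then gives $\eta(y)<\eta(0)$. This contradiction completes the proof. ∎

## 7. An example

Fix $\lambda>0$. Put $x_k=k^{1+\lambda}$ and

$$\nu=\sum_{k\ge1}k!\,\delta_{y_k},\qquad1-e^{-y_k}=e^{-x_k}.$$

This is an infinite Lévy measure with bounded support, so the variance is finite. We have $\varphi(x)=\sum_kk!\,(1-\exp(-e^{x-x_k}))$. Hence, uniformly for $x\in[x_k,x_{k+1}]$,

$$\varphi(x)\asymp k!+(k+1)!\,e^{x-x_{k+1}}.$$

For $j=1,2$, consider the ratio $\Psi_j(e^x)/\varphi(x)^j$, and note that $x_{k+1}-x_k\asymp k^\lambda$.

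- At $x=x_{k+1}$, the ratio is of order $1+k^{\lambda-j}$.
- On the first half of $[x_k,x_{k+1}]$, we have $\varphi\asymp k!$ and $\Psi_j\gtrsim k^\lambda((k-1)!)^j$.
- On the second half, we have $\varphi\lesssim(k+1)!$ and $\Psi_j\gtrsim k^\lambda(k!)^j$.

So the ratio tends to infinity exactly when $\lambda>j$. Also,

$$\varphi(x_k+1)/\varphi(x_k)\to(1-e^{-e})/(1-e^{-1})>1,$$

so $\Phi$ is not slowly varying for any $\lambda$. Theorems 1 and 3 give the following.

| Range | Behaviour of $K_n$ |
|---|---|
| $\lambda>2$ | It is asymptotically normal. |
| $1<\lambda\le2$ | The weak law holds, but no centring and scaling gives a nondegenerate limit. |
| $0<\lambda\le1$ | The weak law fails. |
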